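\documentclass[12pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{A Reflection Proof of the Family Band Width Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

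\begin{abstract}
We give a short proof of Song's sharp band width estimate for fiber bundles with infinite family $\widehat{A}$-area. We double the band and work with reflection-invariant spinors on the resulting closed fibers, where the family index can be read off from the zeroth Fourier mode. One argument covers both parities of the dimension and all torsion indices. It also shows that the estimate is strict and already holds on some fiber.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An obstruction to positive scalar curvature (PSC) on a closed manifold $Z$ does not exclude PSC metrics on the band $Z\times[-1,1]$, but it should force them to be short. Gromov predicted the exact bound.

\begin{conj}[{\cite[Section 11.12, Conjecture C]{Gro2018}}]\label{Conj}
If a closed connected manifold $Z$ of dimension $n-1\geqslant5$ has no PSC metric, then every metric $g$ on $Z\times[-1,1]$ with scalar curvature at least $\sigma>0$ satisfies
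$$\dist_g\big(Z\times\{-1\},Z\times\{1\}\big)\leqslant2\pi\sqrt{\frac{n-1}{n\sigma}}.$$
\end{conj}

Gromov treated tori and showed that the constant cannot be lowered \cite{Gro2018}. For spin manifolds with nonzero Rosenberg index, the conjecture was proved with Dirac operators by Zeidler and Cecchini \cite{Zeid2022,Ce2020,Zeid2020}. See \cite{CZ2024,WXY2024,Shi2025} for further developments of this method, and \cite{Rade2023} for the approach by $\mu$-bubbles.

Song \cite{Song2025} proposed the same bound for a fiber bundle $N\to B$ that has no fiberwise PSC metric. This is a new problem, since the fiber and the total space of such a bundle may both have PSC metrics. Song proved the bound when $N\to B$ has \emph{infinite family $\widehat{A}$-area}. This means that the vertical tangent bundle is spin, and that there are twisting bundles of arbitrarily small fiberwise curvature for which the Dirac family has nonzero index in $K^{\dim Z}(B)$ (Definition \ref{Area}).

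We give a simpler proof of that result, in a slightly sharper form.

\begin{thm}\label{Main}
Let $N\to B$ be a fiber bundle with infinite family $\widehat{A}$-area, whose base $B$ and fiber $Z$ are closed and connected, and put $n=\dim Z+1$. Let $g$ be a Riemannian metric on $M=N\times[-1,1]$ whose restriction $g_b$ to each fiber $Z_b\times[-1,1]$ has scalar curvature at least $\sigma>0$. Then for some $b\in B$,
\begin{equation}\label{MainIneq}
\dist_{g_b}\big(Z_b\times\{-1\},Z_b\times\{1\}\big)<2\pi\sqrt{\frac{n-1}{n\sigma}}.
\end{equation}
Since a path in a fiber is a path in $M$, the same bound holds for $\dist_g(N\times\{-1\},N\times\{1\})$.
\end{thm}

As in earlier Dirac operator proofs, a long band will make a Dirac operator with a potential invertible. The main work in \cite{Song2025} is to define and compute the family index of that operator. This is done on $N\times\R$. It requires index bundles for noncompact fibers with unbounded potentials, a product formula for each parity of $\dim Z$, and two lemmas comparing index bundles. One could instead try to carry the boundary value problem of Cecchini and Zeidler \cite{CZ2024} over to families. That route uses elliptic boundary regularity and an index theorem such as Freed's \cite[Theorem B]{Freed1998}, which rests on the Calder\'on projector and covers even $\dim Z$. Chen \cite{Chen2026} has recently obtained a strict leafwise estimate for foliated bands from boundary value problems on the Connes fibration. The hypothesis there is the nonvanishing of characteristic numbers, which does not detect torsion indices.

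We place the band in one half of $N\times S^1$, reflect it to the other half, and keep only the reflection-invariant spinors. This has three consequences.
\begin{itemize}
\item[$(a)$] The fibers are closed and the potential is bounded. Self-adjointness, the Fredholm property and continuity in $b$ are therefore standard, and the potential can be deformed to zero.
\item[$(b)$] For the product metric, the zeroth Fourier mode is the Dirac family of $N$, and the other modes are invertible. This computes the index in both parities.
\item[$(c)$] The potential need not be smooth or even continuous, so it can be given by one explicit formula. The smoothing of the distance function and the auxiliary differential equation of \cite{Song2025} are not needed.
\end{itemize}
No index theorem and no result of \cite{Song2025} is used. We rely only on elliptic theory on closed manifolds, the formal properties of index bundles, and the Lichnerowicz formula.

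The ingredients have the following sources. That a reflection of $Z\times S^1$ carries the index of $Z$ goes back to Ho\v{r}ava and Witten \cite{HW1996} and to Freed. For even $\dim Z$, a product metric and zero potential, our Proposition \ref{Product} is \cite[(2.11)]{Freed1998}, which Freed deduces for families from his boundary index theorem. The combination of a tangent potential with Friedrich's inequality comes from \cite{Ce2020,Zeid2020}, and the strict bound for a single band appears in \cite{Zeid2020}. Lipschitz potentials and the favorable boundary term in Lemma \ref{Estimate} come from \cite{CZ2024}; on half of the double, invariant spinors satisfy the chiral boundary condition of that paper. Discontinuous potentials on closed manifolds are used for a different boundary problem in \cite{FFMOYY2020}. What we add is the observation that the whole width argument can be run on the closed double, where the additional family index theory becomes unnecessary.

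Section \ref{Sec1} fixes conventions for index bundles and constructs the Dirac operators on the double. Section \ref{Sec2} computes their index, and Section \ref{Sec3} proves Theorem \ref{Main}.

\section{Index Bundles and Twisted Dirac Operators}\label{Sec1}

\subsection{Index Bundles for Closed Fibers}\label{Sub11}

Let $A=\{A_b\}_{b\in B}$ be self-adjoint operators with compact resolvent on the fibers of a Hilbert bundle over a compact base. We call $A$ a \emph{continuous family} if, in suitable local trivializations, the $A_b$ have a common domain and depend norm continuously on $b$ as bounded operators from that domain, with a graph norm, to the Hilbert space. The Fredholm operators $F_b=A_b(1+A_b^2)^{-1/2}$ are then norm continuous in these trivializations \cite[Proposition 2.2]{Lesch2005}.

If the Hilbert bundle is $\Z_2$-graded and $A$ is odd, $\Ind(A)\in K^0(B)$ is the index bundle of the part of $F$ that maps even vectors to odd vectors \cite[Section 2]{ASIV}. In the ungraded case,
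$$\Ind(A)\in K^1(B)=K^0\big(B\times[0,1],B\times\{0,1\}\big)$$
is the index bundle of $\cos\pi s+\sqrt{-1}F_b\sin\pi s$, $s\in[0,1]$ \cite{AS1969}. These are the definitions used in \cite{Song2025}. In both cases $\Ind$ is homotopy invariant, is additive under direct sums, and vanishes if every $A_b$ is invertible. We need no other property of it.

The basic example is a smooth family of formally self-adjoint first-order elliptic operators on closed fibers, acting on $L^2$ with domain the Sobolev space $H^1$. Here one locally trivializes the fiber bundle and the Hermitian vector bundle. The $L^2$-spaces of two metrics are identified by multiplying by the square root of the ratio of their volume densities.

\subsection{Twisted Dirac Operators on the Double}\label{Sub12}

Let $N\to B$ have closed base and closed fibers $Z_b$ of dimension $n-1\geqslant1$. Assume that the vertical tangent bundle $T^VN$ is oriented and spin, and fix a metric $g^N$ on it. Let $\mS$ be its complex spinor bundle, with Clifford multiplication satisfying $c(e)^2=-|e|^2$. When $\dim Z$ is even, $\mS$ has a grading operator $\tau$. \emph{When $\dim Z$ is odd, all statements about gradings are to be omitted}; nothing else depends on the parity. A Hermitian bundle $\mE\to N$ with a Hermitian connection gives a family $D^{\mE}$ of Dirac operators on $\mS\otimes\mE$, with index $\Ind(D^{\mE})\in K^{\dim Z}(B)$.

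Put
$$X=N\times(\R/2\pi\Z),\qquad X_+=N\times[0,\pi],\qquad \iota(x,t)=(x,-t),$$
and let $g_0=g^N\oplus\dd t^2$ be the product metric on $T^VX$. Let $\mW$ be the sum of two copies of the pullback of $\mS\otimes\mE$ under $\pr\colon X\to N$, with the pullback metric and the pullback connection $\nabla^0$. For $e\in T^VN$, $y\in\R$ and a section $u=(u_1,u_2)$ of $\mW$, define
\begin{equation}\label{Matrices}
c_0(e+y\p_t)=\begin{pmatrix}c(e)&-y\\y&-c(e)\end{pmatrix},\quad
\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\rho u=(u_1\circ\iota,\,-u_2\circ\iota),
\end{equation}
and grade $\mW$ by $\diag(\tau,-\tau)$. Then $c_0(v)$ and $\gamma$ are odd, $\rho$ is even, and for vertical vector fields $v$,
\begin{equation}\label{Relations}
\gamma c_0(v)=-c_0(v)\gamma,\qquad \rho c_0(v)=c_0(\iota_*v)\rho,\qquad \rho\gamma=-\gamma\rho.
\end{equation}
With the Clifford multiplication $c_0$, the bundle $\mW$ is the $\mE$-twisted spinor bundle of $(T^VX,g_0)$ if $n$ is even, and a sum of two such bundles if $n$ is odd.

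The same bundle serves for any $\iota$-invariant metric $h$ on $T^VX$, by the usual identification of spinors \cite{BG1992}. Explicitly, write $h(v,w)=g_0(av,aw)$ with $a$ positive and $g_0$-symmetric. Put $\omega_v=a\nabla^h_va^{-1}-\nabla^{g_0}_v$, where $\nabla^h$ and $\nabla^{g_0}$ are the fiberwise Levi-Civita connections. The Clifford multiplication, the twisted spin connection and the Dirac family of $h$ are
$$c_h(v)=c_0(av),\qquad
\nabla_v=\nabla^0_v+\frac14\sum_jc_0(e_j)c_0(\omega_ve_j),\qquad
D_h=\sum_jc_h(v_j)\nabla_{v_j},$$
where $\{e_j\}$ is a vertical $g_0$-orthonormal frame and $v_j=a^{-1}e_j$.

By \eqref{Relations}, $\gamma$ is parallel and anticommutes with $c_h(v)$. The operator $D_h$ is odd, and it commutes with $\rho$ because $a$ and $\omega$ are $\iota$-invariant. For the product metric,
\begin{equation}\label{ProductDirac}
D_{g_0}=\begin{pmatrix}D^{\mE}&-\p_t\\ \p_t&-D^{\mE}\end{pmatrix},\qquad
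D_{g_0}^2=\big(D^{\mE}\big)^2-\p_t^2.
\end{equation}

\section{Family Product Formula}\label{Sec2}

Let $h$ be an $\iota$-invariant metric on $T^VX$, and let $f\colon X_+\to\R$ be continuous. Extend $f$ almost everywhere to $X$ by $f\circ\iota=-f$. The extension may jump along $\p X_+=N\times\{0,\pi\}$, but it is bounded.

On each closed fiber $X_b$, the operator $D_h+f\gamma$ is thus a bounded symmetric perturbation of a Dirac operator. Hence it is self-adjoint with domain $H^1$ and has compact resolvent. It is odd for the grading. It commutes with $\rho$, since both $f$ and $\gamma$ anticommute with $\rho$. We may therefore restrict it to the invariant sections:
\begin{equation}\label{DefA}
A_b=(D_h+f\gamma)\big|_{\mH_b},\qquad \mH_b=\big\{u\in L^2(X_b,\mW):\rho u=u\big\}.
\end{equation}
Invariance means that $u_1$ is an even and $u_2$ an odd function of $t$.

The operators $A_b$ form a continuous family $A$. Indeed, use local trivializations pulled back from $N$. The volume densities are even in $t$, so $\rho$ is independent of $b$ in these trivializations. The coefficients of $D_h$ depend smoothly on $b$, and $f|_{X_b}$ depends continuously on $b$ in $L^\infty$ because $f$ is uniformly continuous on $X_+$.

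\begin{prop}\label{Product}
For all $h$ and $f$ as above, $\Ind(A)=\Ind(D^{\mE})$ in $K^{\dim Z}(B)$.
\end{prop}

\begin{proof}
The pairs $\big((1-s)g_0+sh,\,sf\big)$, $s\in[0,1]$, define in the same way a continuous family over $B\times[0,1]$. By homotopy invariance we may assume that $h=g_0$ and $f=0$.

Averaging over $t$ now commutes with $A$, with the grading and with the local trivializations. It splits $\mH_b$ into the sections independent of $t$ and the sections of mean zero. An invariant section independent of $t$ has the form $(u_1,0)$. By \eqref{ProductDirac}, the restriction of $A$ to the first summand is therefore $D^{\mE}$, with its grading $\tau$. On the second summand, Fourier expansion in $t$ gives $A_b^2\geqslant-\p_t^2\geqslant1$. So this summand contributes zero to the index.
\end{proof}

\section{Family Band Width Estimate}\label{Sec3}

Write $\|R^{\mE}\|$ for the supremum of the operator norm of the curvature $R^{\mE}(e,e')$ over $g^N$-unit vectors $e,e'\in T^VN$.

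\begin{defn}[\cite{Song2025}]\label{Area}
A bundle $N\to B$ with $T^VN$ oriented and spin has \emph{infinite family $\widehat{A}$-area} if $\|R^{\mE}\|$ can be made arbitrarily small among Hermitian bundles $\mE\to N$ with Hermitian connection such that $\Ind(D^{\mE})\neq0$ in $K^{\dim Z}(B)$.
\end{defn}

The proof of Theorem \ref{Main} needs one estimate for the operators \eqref{DefA}. We denote the fiberwise scalar curvature of $h$ by $k_h$ and the fiberwise differential by $\dd$. Norms and volumes are those of $h$.

\begin{lemma}\label{Estimate}
Assume that $h=g_0$ near $\p X_+$, that $f$ is Lipschitz on each $Y_b=Z_b\times[0,\pi]$, and that $f\leqslant0$ at $t=0$ and $f\geqslant0$ at $t=\pi$. Then for all $b\in B$ and all $u$ in the domain of $A_b$,
$$\int_{Y_b}|A_bu|^2\geqslant\int_{Y_b}\left(\frac{nk_h}{4(n-1)}+f^2-|\dd f|-C\|R^{\mE}\|\right)|u|^2,$$
where the constant $C$ depends only on $n$, $g_0$ and $h$.
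\end{lemma}

\begin{proof}
Smooth invariant sections are dense in $\mH_b\cap H^1$, so we may assume that $u$ is smooth. Pointwise,
\begin{equation}\label{Expand}
|A_bu|^2=|D_hu|^2+f^2|u|^2+2f\re\langle D_hu,\gamma u\rangle.
\end{equation}

For the first term we use the Lichnerowicz formula \cite[Theorem II.8.17]{LM1989},
$$D_h^2=\nabla^*\nabla+\frac{k_h}{4}+\mR,\qquad
\mR=\sum_{j<k}c_h(v_j)c_h(v_k)\,\big(\pr^*R^{\mE}\big)(v_j,v_k).$$
Choose $\Lambda$ with $g_0\leqslant\Lambda h$ on $X$ and put $C=n^2\Lambda/2$, so that $\frac{n}{n-1}|\mR|\leqslant C\|R^{\mE}\|$. Integrate over the closed manifold $X_b$ and use $|\nabla u|^2\geqslant\frac1n|D_hu|^2$, which follows from the Cauchy--Schwarz inequality. The result is Friedrich's inequality \cite{Fried1980},
\begin{equation}\label{Friedrich}
\int_{X_b}|D_hu|^2\geqslant\int_{X_b}\left(\frac{nk_h}{4(n-1)}-C\|R^{\mE}\|\right)|u|^2.
\end{equation}
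Both integrands are $\iota$-invariant, so \eqref{Friedrich} also holds with $Y_b$ in place of $X_b$.

For the last term of \eqref{Expand}, note that $\gamma c_h(v)$ is self-adjoint with square $|v|^2$. Hence $h(V,v)=\langle\gamma c_h(v)u,u\rangle$ defines a real vector field $V$ on $X_b$ with $|V|\leqslant|u|^2$. Since $\gamma$ and $c_h$ are parallel,
$$\dive V=2\re\sum_j\langle\gamma c_h(v_j)\nabla_{v_j}u,u\rangle=2\re\langle D_hu,\gamma u\rangle.$$
On $\p Y_b$ we have $u_2=0$ by invariance, and $\gamma c_h(\p_t)=\diag(1,-1)$ by \eqref{Matrices}. So $h(V,\p_t)=|u|^2$ there. The divergence theorem for the Lipschitz vector field $fV$ gives
\begin{equation}\label{Cross}
\begin{aligned}
\int_{Y_b}2f\re\langle D_hu,\gamma u\rangle
&=\int_{Z_b\times\{\pi\}}f|u|^2-\int_{Z_b\times\{0\}}f|u|^2-\int_{Y_b}\dd f(V)\\
&\geqslant-\int_{Y_b}|\dd f|\,|u|^2.
\end{aligned}
\end{equation}
The lemma follows from \eqref{Expand}, \eqref{Friedrich} and \eqref{Cross}.
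\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Positive scalar curvature forces $n\geqslant2$. Put
$$\lambda=\sqrt{\frac{n\sigma}{4(n-1)}},\qquad \ell=\frac{\pi}{\lambda}=2\pi\sqrt{\frac{n-1}{n\sigma}},$$
and suppose that \eqref{MainIneq} fails, so that every fiber of $M$ has width at least $\ell$.

Reparametrize the interval so that $M=N\times[1,2]\subset X_+$. Extend $g|_{T^VM}$ to a smooth metric on $T^VX_+$ that equals $g_0$ near $\p X_+$, and reflect it to obtain an $\iota$-invariant metric $h$ on $T^VX$.

For $x\in M$ over $b$, let $d(x)$ be the $g_b$-distance from $x$ to $Z_b\times\{1\}$. This function is $1$-Lipschitz on each fiber. It is continuous on $M$, because in a local trivialization the bi-Lipschitz constant between $g_b$ and $g_{b'}$ tends to $1$ as $b'\to b$. By our assumption, the function
$$\theta=\min(d,\ell)-\frac{\ell}{2}$$
equals $-\ell/2$ on $N\times\{1\}$ and $\ell/2$ on $N\times\{2\}$. Extend it to $X_+$ by these two constants. For $0<r<\lambda$ we have $|r\theta|\leqslant r\ell/2<\pi/2$, so
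\begin{equation}
f=r\tan(r\theta)
\end{equation}
is continuous on $X_+$ and satisfies the hypotheses of Lemma \ref{Estimate}.

We claim that, for $r$ close enough to $\lambda$,
\begin{equation}\label{Positive}
\frac{nk_h}{4(n-1)}+f^2-|\dd f|\geqslant\lambda^2-r^2
\end{equation}
almost everywhere on every $Y_b$. On $M$ this holds for all $r$, since there $k_h\geqslant\sigma$ and $|\dd f|\leqslant r^2+f^2$. On $X_+\setminus M$ we have $\dd f=0$, and $k_h$ has a lower bound independent of $r$ and $b$. Moreover $f^2=r^2\tan^2(r\ell/2)$ there, which tends to infinity as $r\to\lambda$. This proves the claim.

Fix such an $r$. None of $h$, $f$ and $C$ depends on the twisting bundle. By Definition \ref{Area} we can therefore choose $\mE$ with
$$\Ind(D^{\mE})\neq0\qquad\text{and}\qquad C\|R^{\mE}\|<\lambda^2-r^2.$$
By Lemma \ref{Estimate} and \eqref{Positive}, any $u$ in the kernel of $A_b$ vanishes on $Y_b$, and hence on $X_b$ by invariance. Since $A_b$ is self-adjoint with compact resolvent, it is invertible for every $b$. Thus $\Ind(A)=0$, whereas Proposition \ref{Product} gives $\Ind(A)=\Ind(D^{\mE})\neq0$. This contradiction proves the theorem.
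\end{proof}

\end{document}
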